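# An exact Hilbert space globalization of Harish-Chandra modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Harish-Chandra module for a real semisimple group has many Hilbert space completions, and morphisms of modules do not in general extend to them. We construct a functor from Harish-Chandra modules to Hilbert space representations which is exact, commutes with duality, and sends every unitarizable module to its unitary completion. Up to a factor independent of the module, its exponential growth rate is the smallest possible. The norm is a weighted $L^2$-norm of derivatives of matrix coefficients, with the derivatives and the weight matched by a Peter–Weyl filtration. As applications, we obtain a two-sided Schur orthogonality estimate for every irreducible unitary representation, and we realize all extensions of unitarizable modules on the direct sums of their unitary Hilbert spaces.

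**Contents.** 1. Introduction. 2. Preliminaries. 3. Symbols on the nilpotent cone. 4. The compactification. 5. Globalization and duality. 6. Growth. 7. Application: unitary representations.

## 1. Introduction

The purpose of this paper is to attach a Hilbert space, functorially, to each Harish-Chandra module. We start from the viewpoint of Ben-Zvi and Ganev [BG], who study matrix coefficients at infinity through the Peter–Weyl filtration and the wonderful compactification. Asymptotic expansions describe one $K$-finite vector at a time. We use the same geometry to obtain estimates that are uniform in the vector and lose no derivatives.

### 1.1. Globalization and matrix coefficients

Let $G$ be a connected noncompact semisimple Lie group with finite center, Lie algebra $\mathfrak g$ and maximal compact subgroup $K$. Put $U=U(\mathfrak g_{\mathbb C})$. A *Harish-Chandra module* is a finitely generated admissible $(\mathfrak g,K)$-module $V$, and $V^\vee$ denotes its $K$-finite dual. A *globalization* of $V$ is a continuous representation $\pi$ of $G$ whose module of $K$-finite vectors is $V$. The matrix coefficients $\langle\pi(g)v,w\rangle$, for $v\in V$ and $w\in V^\vee$, do not depend on the globalization.

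The smooth, distribution, minimal and maximal globalizations are exact functors, but on infinite-dimensional modules none of them produces a Banach space. Hilbert globalizations exist by Casselman's subrepresentation theorem, but they depend on an embedding. Unitarizable modules do have a preferred Hilbert space. We show that this assignment extends to an exact functor on all Harish-Chandra modules.

### 1.2. The Hilbert globalization

Fix an irreducible real rational representation $E$ of the adjoint group, with highest restricted weight $\mu$, and let $\|g\|$ be the operator norm of $g$ on $E$. We assume that $\mu$ is *generic*: it does not vanish on any line that is an intersection of restricted root hyperplanes. In real rank one this means $\mu\ne0$. The condition excludes finitely many hyperplanes, so such an $E$ exists. For $\mathrm{SL}_n(\mathbb R)$ one can take $E=\mathrm{Sym}^n\mathbb R^n$.

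Filter $U$ by the growth of the adjoint action:
$$U^k=\{u\in U:\ \mathrm{Ad}(g)u=O(\|g\|^k)\}.$$
This makes sense because each orbit spans a finite-dimensional space. It is a one-parameter version of the Peter–Weyl filtration. Consider the seminorms
$$q_{k,u,w}(v)^2=\int_G|\langle\pi(g)uv,w\rangle|^2\,\|g\|^{-2k}\,dg,\qquad u\in U^k,\ w\in V^\vee. \tag{1.1}$$

**Theorem 1.2** (see Section 5.4). *There is an integer $k_0\geq1$ with the following property. For every Harish-Chandra module $V$ and every sufficiently large multiple $k$ of $k_0$, the topology defined on $V$ by the seminorms (1.1) is independent of $k$ and is given by a single Hilbert norm. The completion $\mathcal H(V)$ is a globalization of $V$, and:*

1. *Every morphism $V\to V'$ extends to a bounded operator $\mathcal H(V)\to\mathcal H(V')$ with closed range. The functor $\mathcal H$ is exact.*
2. *The natural pairing identifies $\mathcal H(V^\vee)$ with the dual of $\mathcal H(V)$.*
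3. *If $V$ is unitarizable, then $\mathcal H(V)$ is its unitary completion.*

Hilbert spaces are considered throughout up to equivalence of norms. Thus the category of Harish-Chandra modules is equivalent to a full subcategory of Hilbert representations. This subcategory is stable under closed subrepresentations, quotients and duals, and it contains every irreducible unitary representation. In particular, in any real rank, the principal series have Hilbert completions on which all intertwining operators, integral or differential, are bounded with closed range.

### 1.3. Growth

Let $\ell(g)$ be the distance by which $g$ moves the base point of $G/K$. The *growth rate* of a nonzero Hilbert representation $(\pi,B)$ is
$$\gamma(B)=\lim_{t\to\infty}\frac1t\log\sup_{\ell(g)\le t}\|\pi(g)\|.$$

**Theorem 1.3** (see Section 6). *There is a constant $C_E$, depending only on $G$ and $E$, such that $\gamma(\mathcal H(V))\le C_E\,\gamma(B)$ for every $V\neq0$ and every Hilbert globalization $B$ of $V$.*

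So if $V$ has a uniformly bounded Hilbert globalization, or only globalizations on Hilbert spaces with arbitrarily small growth rate, then $\mathcal H(V)$ grows subexponentially.

### 1.4. Application: unitary representations

Schur orthogonality computes the norm of a discrete series representation from the $L^2$-norm of its matrix coefficients. Theorem 1.2 gives a substitute on the whole unitary dual. There are an integer $k$ and elements $D_0,\dots,D_d\in U^k$ such that
$$\|v\|^2\asymp\sum_j\int_G|(\pi(g)D_jv,w)|^2\,\|g\|^{-2k}\,dg \tag{1.4}$$
for every irreducible unitary $\pi$, tempered or not. Here $w\neq0$ is a fixed $K$-finite vector and $v$ is an arbitrary smooth vector. Section 7 also contains a form of the Casselman–Wallach factorization without loss of derivatives, and the result on extensions stated in the abstract.

### 1.5. Analysis and synthesis

There are two natural weighted completions of $V$. One takes matrix coefficients in $L^2(G,\|g\|^{-2k}dg)$, and it respects submodules. The other integrates vectors against $L^2(G,\|g\|^{2k}dg)$, and it respects quotients. We find $D\in U^k$ such that $D^2$ is an isomorphism from the second completion onto the first. The space $\mathcal H(V)$ lies halfway between them and inherits both properties.

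The operator $D$ quantizes an invariant polynomial on $\mathfrak g^*\times\mathrm{End}(E)$ which cuts out the unstable locus. The Hilbert–Mumford criterion shows that weighted matrix coefficients cannot concentrate on that locus, and this gives positivity at bounded distance in $G$. Genericity of $\mu$ makes the interactions at large distance exponentially small.

### 1.6. Relation to previous work

The smooth globalization is due to Casselman and Wallach [Ca, W], and we use their theorem. The minimal and maximal globalizations are due to Schmid and Kashiwara–Schmid [Sc, KS]. As we recall it, the announcement [Sc] also outlines Banach globalizations of $L^p$ type, so the idea of a functorial Banach completion should be credited there. We have not compared those with $\mathcal H$, and we know of no published proof of the properties in Theorem 1.2 for any construction. Later accounts such as [BC] list four canonical globalizations.

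The two completions in Section 1.5 are $L^2$ versions of the minimal and maximal norms of Bernstein–Krötz [BK]. The loss of ordinary derivatives between the latter norms is studied in [BGKKS]. In real rank one, Heisenberg Sobolev spaces give growth and closed range theorems for principal series; see [Co, JN, GG]. For BGG sequences see [DH]. For tempered representations there is a different, asymptotic, form of Schur orthogonality [KY].

Section 3 is an elementary nonunitary variant of the operator calculus of Nelson–Venkatesh [NV]. The use of descent and convex hulls in Section 4 was suggested by the $p$-adic theory [MP, MS]. We take from [BG] the point of view, but none of its results.

## 2. Preliminaries

### 2.1. Notation

Fix a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, with its associated inner product, and a maximal abelian subspace $\mathfrak a\subset\mathfrak p$. Let $\mathfrak a^+$ be a closed chamber, $W$ the Weyl group, $P$ the corresponding minimal parabolic subgroup, and $\bar N$ the opposite unipotent radical.

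Define $a(g)\in\mathfrak a^+$ by $g\in Ke^{a(g)}K$. Then $\ell(g)=|a(g)|$ and $|a(xg)-a(g)|\le\ell(x)$. Fix $\varrho>0$ with $\int_Ge^{-\varrho\ell(g)}dg<\infty$.

Give $E$ an inner product for which $K$ is orthogonal and $\mathfrak p$ is symmetric. Then $\|g\|=e^{\mu(a(g))}$. Since $\mu$ is positive on the edges of $\mathfrak a^+$, there is $\epsilon>0$ with
$$e^{\epsilon\ell(g)}\le\|g\|\le e^{|\mu|\ell(g)}.$$
The spaces $U^k$ contain $1$ and satisfy $U^kU^{k'}\subset U^{k+k'}$. They are stable under $\mathrm{Ad}(G)$, complex conjugation and the antipode $u\mapsto u^t$.

We write $x\xi$ for the coadjoint action, $\mathcal N\subset\mathfrak g^*$ for the real nilpotent cone, and $\langle\xi\rangle^2=1+|\xi|^2$.

### 2.2. Globalizations

We use two standard results ([W, §4.2 and Ch. 11]; see also [BK, Theorem 1.1]).

* Every Harish-Chandra module $V$ has a Hilbert globalization.
* (Casselman–Wallach.) All Banach globalizations of $V$ have the same Fréchet space $V^\infty$ of smooth vectors. In particular, the norm of any one is dominated by a Sobolev norm of any other.

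Let $(\pi,B)$ be a Hilbert globalization. We may and always do assume that

$$K\text{ acts unitarily, and }|(Xv,w)+(v,Xw)|\le C|X|\,\|v\|\,\|w\|\quad(X\in\mathfrak g;\ v,w\in V^\infty). \tag{2.1}$$

To arrange this, replace the inner product by the equivalent one $\int\beta(x)(\pi(x)v,\pi(x)w)\,dx$, where $0\ne\beta\in C_c^\infty(G)$ is nonnegative and right $K$-invariant. The inequality follows by integration by parts. A unitary representation needs no change.

The function $t\mapsto\sup_{\ell(g)\le t}\|\pi(g)\|$ is submultiplicative. Hence the limit defining $\gamma(B)$ exists and equals the infimum over $t>0$. It is unchanged on passing to an equivalent norm.

## 3. Symbols on the nilpotent cone

Fix a Hilbert globalization $B$ of $V\ne0$.

### 3.1. Sobolev norms

Let $X_1,\dots,X_n$ be an orthonormal basis of $\mathfrak g$, with corresponding coordinates $\xi_j$ on $\mathfrak g^*$. For $0<h\le1$ put $\zeta_0=1$ and $\zeta_j=-ihX_j$. For a polynomial $p$ on $\mathfrak g^*$, let $\hat p\in U$ be the symmetrization of $p(\zeta_1,\dots,\zeta_n)$. Then $\mathrm{Ad}(g)\hat p=\widehat{p\circ g^{-1}}$. Reordering a monomial in the $\zeta_j$ changes it by $h$ times a bounded combination of shorter monomials. Set
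$$L=\sum_{j=0}^n\zeta_j^2=\widehat{\langle\xi\rangle^2},\qquad |v|_m^2=\sum_{I\in\{0,\dots,n\}^m}\|\zeta_Iv\|^2.$$
The element $L$ commutes with $K$, and $L^t=L$.

**Lemma 3.1.** *Fix $m,m'$. For small $h$, the operator $L$ is invertible on $V^\infty$ and $\|L^mv\|\asymp|v|_{2m}$. If $\deg p\le2m+2m'$, then $L^{-m}\hat pL^{-m'}$ is bounded on $B$. The bounds are uniform in $h$.*

*Proof.* For words $I,J$ of length $m$, we have the following exchange rule:

$$\text{permuting the }2m\text{ indices changes }(\zeta_Iv,\zeta_Jw)\text{ by }O(h)|v|_m|w|_m. \tag{3.2}$$

Permutations within one word are covered by the commutation relations. To exchange the first letters $\zeta_i$ and $\zeta_j$ of the two words, move $\zeta_i$ across the inner product using (2.1), commute it with $\zeta_j$, and move $\zeta_j$ back.

It follows that $\|L^mv\|^2=(1+O(h))|v|_{2m}^2$. So for small $h$ the operator $L$ is bounded below, and it is bijective on each $K$-isotypic component of $V$. The span of $1,L,\dots,L^j$ does not depend on $h$, so the seminorms $\|L^jv\|$, $j\geq0$, define the topology of $V^\infty$. Hence $L^{-1}$ extends continuously to $V^\infty$.

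Now $\zeta_IL^{-m}$ is uniformly bounded for $|I|\le2m$. Applying this to the dual of $B$ and transposing, we see that $L^{-m}\zeta_I$ is too. Splitting each monomial of $\hat p$ into two parts gives the last claim. ∎

### 3.2. Symbols

Consider bounded families of operators on $B$, defined for small $h$, modulo the families that tend to $0$ in norm as $h\to0$. They form a $C^*$-algebra $\mathcal Q$.

Embed $\mathfrak g^*$ in $\mathbb P=\mathbb P(\mathbb R\oplus\mathfrak g^*)$, and let $\overline{\mathcal N}=\{[\xi_0:\xi]:\xi\in\mathcal N\}$ be the closure of $\mathcal N$. The functions $p\langle\xi\rangle^{-2m}$ with $\deg p\le2m$ form a dense subalgebra $\mathcal R\subset C(\mathbb P)$.

**Proposition 3.3.** *There is a unital $*$-homomorphism $\mathrm{Op}:C(\overline{\mathcal N})\to\mathcal Q$ sending $p\langle\xi\rangle^{-2m-2m'}$ to the class of $L^{-m}\hat pL^{-m'}$ whenever $\deg p\le 2m+2m'$.*

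*Proof.* By Lemma 3.1,
$$L^{-m}\hat pL^{-m'}-\hat pL^{-m-m'}=L^{-m}[\hat p,L^m]L^{-m-m'}=O(h).$$
Since $\hat p\hat q$ and $\widehat{pq}$ differ by reordering, the formula defines an algebra homomorphism $\mathcal R\to\mathcal Q$. For real $p$ of degree at most $2m$, rule (3.2) gives
$$(\hat pv,L^mw)=(L^mv,\hat pw)+O(h)|v|_{2m}|w|_{2m}.$$
So the homomorphism preserves adjoints, and the closure of its image is a commutative $C^*$-algebra.

It suffices to show that each character of this algebra restricts on $\mathcal R$ to evaluation at a point of $\overline{\mathcal N}$. The algebra $\mathcal R$ is generated by the entries of the matrix $(\xi_i\xi_j\langle\xi\rangle^{-2})_{0\le i,j\le n}$, where $\xi_0=1$. A character sends this matrix to a real symmetric matrix of rank one and trace one. It is therefore evaluation at a point of $\mathbb P$.

Let $p$ be an invariant homogeneous polynomial of degree $2m>0$. Then $\hat p=h^{2m}z$ for a fixed central element $z$, which satisfies a polynomial equation on $V^\infty$. Hence the class of $\hat pL^{-m}$ is nilpotent, and $p\langle\xi\rangle^{-2m}$ vanishes at our point. These functions cut out $\overline{\mathcal N}$. ∎

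We say that a family representing $\mathrm{Op}(\varphi)$ has *symbol* $\varphi$.

For $x\in G$ put $L_x=\pi(x)^{-1}L\pi(x)=\widehat{\langle x\xi\rangle^2}$. The family $L^{-m}L_x^m$ depends polynomially on $\mathrm{Ad}(x^{-1})$. Its inverse $L_x^{-m}L^m$ is bounded locally uniformly in $x$, by Lemma 3.1 and conjugation by $\pi(x)$. So this inverse is norm continuous in $x$, uniformly in $h$, and has symbol $\langle\xi\rangle^{2m}\langle x\xi\rangle^{-2m}$. The same holds for $L^mL_x^{-m}$. Consequently, if $R=L^{-m}\hat p$ or $R=\hat pL^{-m}$ has symbol $\varphi(\xi)$, then $\pi(x)^{-1}R\pi(x)$ has symbol $\varphi(x\xi)$ and is continuous in $x$ in the same sense.

**Remark 3.4.** All families whose symbols we use depend on a parameter in a compact space, and are norm continuous in it uniformly in $h$. Symbols may therefore be integrated over the parameter. Since $\mathrm{Op}$ preserves positivity, an identity or inequality between symbols gives the corresponding relation between operators, with an error $o(1)$ as $h\to0$ that is uniform in the parameter.

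## 4. The compactification

Let $G$ act on $\mathrm{End}(E)$ by left multiplication. Let $T_g$ be the image of $g$ in $\mathrm{End}(E)$ divided by $\|g\|$, and let $\Omega$ be the closure of $\{T_g\}$. It is compact, and $\|xT_g\|=\|xg\|/\|g\|$. For split $G$ and regular $\mu$, the Zariski closure of its image in $\mathbb P(\mathrm{End}\,E)$ is the wonderful compactification.

### 4.1. Generic weights

For $H\in\mathfrak a^+$ consider the parallelepiped $\Pi(H)=\{Y\in\mathfrak a^+:H-Y\in\mathfrak a^+\}$. The function $Y\mapsto\log\|e^Yg\|$ is convex, and it may be constant on the segment from $0$ to $H$. The next lemma shows that it must nevertheless drop somewhere in $\Pi(H)$.

**Lemma 4.1.** *There are $c,C>0$ with the following property. Let $g\in G$ and $H\in\mathfrak a^+$, and let $z=e^Yg$ have minimal norm subject to $Y\in\Pi(H)$. Then*
$$\|z\|^2\le Ce^{-c|H|}\,\|g\|\,\|e^Hg\|.$$

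*Proof.* Define $\eta(g)\in\mathfrak a$ by $g\in\bar Ne^{\eta(g)}K$, and represent $W$ by elements of $K$. The open sets $\sigma^{-1}\bar NP$, $\sigma\in W$, cover $K$. So if $g=\kappa e^{a(g)}\kappa'$ with $\kappa,\kappa'\in K$, there is $\sigma$ such that $\sigma\kappa=\bar np$ with $p$ in a fixed compact subset of $P$. The element $e^{-a(g)}pe^{a(g)}$ is bounded, and hence $\eta(\sigma g)=a(g)+O(1)$. Applying this to $e^Yg$ gives

$$a(e^Yg)=\sigma Y+\eta(\sigma g)+O(1)\quad\text{for some }\sigma\in W, \tag{4.2}$$

uniformly in $g$ and $Y$.

Suppose the lemma fails for $(g_n,H_n)$ with $c=1/n$ and $C=n$. Since $\|z\|\le\min(\|g\|,\|e^Hg\|)$, we have $d_n=|H_n|\to\infty$. Pass to a subsequence along which $H_n/d_n\to H\neq0$ and the $1$-Lipschitz maps
$$F_n(Y)=d_n^{-1}\bigl(a(e^{d_nY}g_n)-a(g_n)\bigr)$$
converge locally uniformly to a map $F$. We may also assume that each sequence $d_n^{-1}(\eta(\sigma g_n)-a(g_n))$ converges or tends to infinity. By (4.2), $F$ agrees at each point with one of finitely many affine maps $Y\mapsto\sigma Y+c_\sigma$.

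If two distinct maps of this form agree on a hyperplane, their linear parts differ by a reflection, so the hyperplane is parallel to a root hyperplane. Coincidence sets of higher codimension do not disconnect connected open sets. Therefore $F$ is affine, with linear part in $W$, on each chamber of a finite arrangement of translated root hyperplanes.

This arrangement cuts $\Pi(H)$ into polytopes whose edges are parallel to intersections of root hyperplanes. By genericity, the convex function $\psi=\mu\circ F$ is nonconstant on each edge, so it has exactly one minimizer on each polytope. Its set of minimizers on $\Pi(H)$ is thus finite and convex, hence a single point.

On the other hand, the failure of the inequality gives $2\psi(Y)\ge\psi(0)+\psi(H)$ for all $Y\in\Pi(H)$. Then $0$ and $H$ are both minimizers, a contradiction. ∎

The letter $c$ is reserved for this constant.

### 4.2. Unstable points

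Call $(\xi,T)\in\mathfrak g^*\times\mathrm{End}(E)$ *unstable* if it is a zero of every $G$-invariant polynomial that vanishes on $\mathfrak g^*\times\{0\}$.

We use Kempf's form of the Hilbert–Mumford criterion [Ke, Corollary 4.3]. Let a connected reductive group over a perfect field act on an affine variety. If the orbit closure of a rational point meets a closed invariant subvariety defined over that field, then the point has a limit in the subvariety along a rational one-parameter subgroup.

**Lemma 4.3.** *There are a compact set $\Gamma\subset G$ and $\delta>0$ such that, for all $\xi\in\mathcal N$ and $T\in\Omega$:*

1. *The set of $x\in\Gamma$ with $|x\xi|\le\frac12|\xi|$ has measure at least $\delta$.*
2. *If $(\xi,T)$ is unstable, the set of $x\in\Gamma$ with $|x\xi|\le\frac12|\xi|$ and $\|xT\|\le\frac12$ has measure at least $\delta$.*

*Proof.* By the Jacobson–Morozov theorem, every orbit in $\mathcal N$ has $0$ in its closure. By compactness of the unit sphere of $\mathcal N$, there is a finite set $\Gamma_0\subset G$ such that each $\xi\in\mathcal N$ satisfies $|x_0\xi|\le\frac14|\xi|$ for some $x_0\in\Gamma_0$. Multiply $x_0$ on the left by a fixed compact neighborhood of $1$ acting with norm at most $2$ on $\mathfrak g^*$ and on $E$. This proves (1).

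Now let $(\xi,T)$ be unstable. Invariants separate disjoint closed invariant sets, so the closure of its complex orbit meets $\{T=0\}$. By Kempf's theorem there are $g\in G$ and $H\in\mathfrak a$ such that $e^{tH}g(\xi,T)$ converges to a point of $\{T=0\}$ as $t\to\infty$. Write $g=q\kappa$, where $\kappa\in K$ and $q$ lies in the parabolic subgroup on which $e^{tH}qe^{-tH}$ converges. Then we may replace $g$ by $\kappa$.

Thus the $\mathfrak a$-weights occurring in $\kappa\xi$ are $\le0$ on $H$, and those occurring in $\kappa T$ are $<0$ on $H$. There are only finitely many possible pairs of sets of weights. So $H$ can be chosen in a fixed finite set, scaled so that $x_1=e^H\kappa$ satisfies
$$|x_1\xi|\le|\xi|,\qquad\|x_1T\|\le\bigl(4\max_{x\in\Gamma_0}\|x\|\bigr)^{-1}.$$
Applying the construction in (1) to $x_1\xi$ proves (2). ∎

### 4.3. The operator $D$

The unstable locus is cut out by finitely many real invariants that are homogeneous of positive degree in $T$. Raise them to powers of a common degree and sum their squares. Then average over right multiplication of $T$ by $K$, which preserves the unstable locus. We obtain a $G$-invariant polynomial $f(\xi,T)\ge0$ which is right $K$-invariant in $T$, is homogeneous of some degree $k_0$ in $T$, and vanishes exactly at the unstable points.

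For a positive multiple $k$ of $k_0$, put $f_k=f^{k/k_0}$, and let $d$ be its degree in $\xi$. Define
$$D=\widehat{f_k(\cdot,1)}=\sum_{j=0}^dh^jD_j,$$
where the $D_j\in U$ do not depend on $h$. Invariance and homogeneity give

$$\mathrm{Ad}(g)D=\|g\|^k\,\widehat{f_k(\cdot,T_g)}. \tag{4.4}$$

So $D$ lies in $U^k$ and commutes with $K$. This holds for every $h$, so it also holds for each $D_j$.

## 5. Globalization and duality

### 5.1. General set-up

Fix a Hilbert globalization $B$ of $V\neq0$ and a number $\gamma'>\gamma(B)$, so that $\|\pi(x)\|\le C_Be^{\gamma'\ell(x)}$. We choose three parameters, in the following order.

* The integer $k$ is a large multiple of $k_0$. The required size depends only on $G,E,\gamma',C_B$. In particular we require $ck/2\ge\gamma'+\varrho$ and $\epsilon k\geq\gamma'+\varrho$.
* The integer $M\ge d$ is large, depending on $k$ and $B$.
* The number $h$ is small, depending on all earlier choices.

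Define $A=A_k:V^\infty\to L^2(G;B)$ and $S=S_k:L^2(G;B)\to B$ by
$$Av(g)=\|g\|^{-k}L^{-M}\pi(g)v,\qquad SF=\int_G\|g\|^{-k}\pi(g)^{-1}L^{-M}F(g)\,dg.$$
Both are continuous, and both are $K$-equivariant for right translation on $L^2(G;B)$. In particular $S$ sends $K$-finite functions into $V$. Let $A',S'$ be the corresponding maps for the dual of $B$. Then $S$ is the transpose of $A'$, and $S'$ is the transpose of $A$.

Fix generators $w_1,\dots,w_s$ of $V^\vee$ and put $n_k(v)^2=\sum_iq_{k,1,w_i}(v)^2$.

**Lemma 5.1.** *For every $w\in V^\vee$ we have $q_{k,1,w}(v)\lesssim\|Av\|\lesssim n_k(v)$. The constants may depend on $h$.*

*Proof.* The first inequality follows from $\langle v,w\rangle=\langle L^{-M}v,L^Mw\rangle$.

For the second, take $\tau\geq 2k|\mu|+2\gamma'+\varrho$ and set
$$p(v)^2=\sum_i\int_G|\langle\pi(x)v,w_i\rangle|^2e^{-\tau\ell(x)}\,dx.$$
Right translation is a continuous representation on this weighted $L^2$-space, and the $w_i$ generate $V^\vee$. So the completion of $V^\infty$ for $p$ is a Hilbert globalization of $V$. By Casselman–Wallach, and by Lemma 3.1 for this globalization, we have $\|v\|\lesssim p(L^Mv)$ when $M$ is large. Hence $\|Av\|^2\lesssim\int p(\pi(g)v)^2\|g\|^{-2k}dg$. Now use $\|g\|^{-1}\le\|x\|\,\|xg\|^{-1}$, and integrate first in $g$ and then in $x$. ∎

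### 5.2. Decay away from the diagonal

Choose an ordered basis $Y_i$ of $\mathfrak g$ consisting of $\mathfrak a$-weight vectors, with the negative weights first. Let $|u|_h$ be the $\ell^1$-norm of the coefficients of $u$ in the basis of ordered monomials in the $hY_i$.

**Proposition 5.2.** *Let $k,k'$ both be large. Let $u\in U$ have order at most $2M$ and satisfy $|\mathrm{Ad}(z)u|_h\le C_u\|z\|^{k+k'}$ for all $z\in G$. Then, on $K$-finite functions, $A_kuS_{k'}$ is the integral operator with kernel*
$$\mathcal K_u(g,g')=\|g\|^{-k}\|g'\|^{-k'}L^{-M}\pi(g)\,u\,\pi(g')^{-1}L^{-M},$$
*and*
$$\|\mathcal K_u(g,g')\|\le C\,C_u\,e^{-(c\min(k,k')-\gamma')\,\ell(gg'^{-1})},$$
*with $C$ independent of $u$ and $h$. In particular this operator is bounded on $L^2(G;B)$.*

*Proof.* Since $K$ acts unitarily and commutes with $L$, we may multiply $g$ and $g'$ on the left by elements of $K$ and assume that $g=e^Hg'$ with $H\in\mathfrak a^+$. Take $z=e^Yg'$ as in Lemma 4.1, and expand
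$$\mathrm{Ad}(z)u=\sum_\nu c_\nu\,u_\nu^-u_\nu^+.$$
Here $u^-_\nu$ is a monomial in the $hY_i$ of negative weight, and $u^+_\nu$ is a monomial in the remaining ones. Then
$$\pi(g)u\pi(g')^{-1}=\sum_\nu c_\nu\,\bigl(\mathrm{Ad}(e^{H-Y})u^-_\nu\bigr)\,\pi(e^H)\,\bigl(\mathrm{Ad}(e^{-Y})u^+_\nu\bigr).$$
Both $Y$ and $H-Y$ lie in $\mathfrak a^+$, so each of the two adjoint actions multiplies its monomial by a number in $(0,1]$. The factors $L^{-M}$ absorb the monomials, by Lemma 3.1. Thus
$$\|\mathcal K_u(g,g')\|\le C\,C_u\,e^{\gamma'|H|}\Bigl(\frac{\|z\|}{\|g\|}\Bigr)^{k}\Bigl(\frac{\|z\|}{\|g'\|}\Bigr)^{k'}.$$
Both ratios are at most $1$, and their product is $O(e^{-c|H|})$. This proves the estimate, and Young's inequality gives boundedness.

The integral formula is clear on $C_c^\infty(G)\otimes V$. It extends by continuity to each $K$-isotypic component of $L^2(G;B)$, because $S$ maps such a component to a finite-dimensional subspace of $V$. ∎

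By (4.4), the proposition applies to $u=D^2$ and $k'=k$, with $C_u$ independent of $h$.

### 5.3. Positivity near the diagonal

For $T\in\Omega$ and $x\in G$ define
$$\Phi_T=L^{-M}\widehat{f_k(\cdot,T)},\qquad\Phi'_T=\widehat{f_k(\cdot,T)}L^{-M},\qquad R_{x,T}=\|xT\|^{-k}L_x^{-M}L^M.$$
The first two have symbol $b$ and the third has symbol $r_x$, where
$$b(\xi,T)=f_k(\xi,T)\langle\xi\rangle^{-2M},\qquad r_x(\xi,T)=\|xT\|^{-k}\langle\xi\rangle^{2M}\langle x\xi\rangle^{-2M}.$$
These functions are continuous on $\overline{\mathcal N}\times\Omega$, and $r_x>0$. By invariance of $f_k$, the family
$$\Psi_{x,T}=\pi(x)^{-1}\,\Phi'_{xT/\|xT\|}\,\pi(x)$$
has symbol $b\,r_x$. The definitions and (4.4) give the exact identities

$$\pi(x)^{-1}Av(xg)=R_{x,T_g}Av(g),\qquad\mathcal K_{D^2}(g,xg)=\Phi_{T_g}\Psi_{x,T_g}\pi(x)^{-1}. \tag{5.3}$$

**Lemma 5.4.** *There is $C_1$ such that, for all small $h$ and all $v\in V$,*
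$$\|Av\|^2\le C_1\int_G\|\Phi_{T_g}Av(g)\|^2\,dg.$$

*Proof.* We claim that $\int_\Gamma r_x^2\,dx\ge\delta4^k$ wherever $b$ vanishes on $\overline{\mathcal N}\times\Omega$. At such a point, either $(\xi,T)$ is unstable or $\xi$ is at infinity. In the first case $r_x\ge2^k$ on the set in Lemma 4.3(2). In the second case, on the set in Lemma 4.3(1), we have $r_x\ge4^M(\max_\Gamma\|x\|)^{-k}$, which exceeds $2^k$ for large $M$. This proves the claim.

By compactness there is $C$ such that
$$1\le\frac{2}{\delta4^k}\int_\Gamma r_x^2\,dx+Cb^2\quad\text{on }\overline{\mathcal N}\times\Omega.$$
Apply the corresponding operator inequality to $Av(g)$, with $T=T_g$. By (5.3) and Remark 3.4,
$$(1-o(1))\|Av(g)\|^2\le\frac2{\delta4^k}\int_\Gamma\|\pi(x)^{-1}Av(xg)\|^2dx+C\|\Phi_{T_g}Av(g)\|^2.$$
After integration over $g$, the first term on the right is at most
$$\frac{2\,\mathrm{vol}(\Gamma)}{\delta4^k}\,\sup_{x\in\Gamma}\|\pi(x)^{-1}\|^2\,\|Av\|^2.$$
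The coefficient does not depend on $M$ or $h$, and it is at most $\frac12$ for large $k$. So this term can be absorbed on the left. ∎

The following is the main estimate of the paper.

**Proposition 5.5.** *There is $c_1>0$ such that, for all small $h$ and all $y\in V$,*
$$\mathrm{Re}\,(AD^2SAy,Ay)\ge c_1\|Ay\|^2.$$
*Consequently $D$ is bijective on $V$, and every $v\in V$ can be written as*

$$v=DSAy\quad\text{with }y\in V,\quad\|Ay\|\le c_1^{-1}\|ADv\|. \tag{5.6}$$

*Proof.* The inner product equals
$$\iint\bigl(\mathcal K_{D^2}(g,xg)Ay(xg),Ay(g)\bigr)\,dx\,dg.$$
Let $R\ge1$. By Proposition 5.2, the part with $\ell(x)>R$ has absolute value at most $\varepsilon_R\|Ay\|^2$. Here $\varepsilon_R$ is independent of $h$ and tends to $0$ as $R\to\infty$.

By (5.3), the remaining part is $\int(Q_{T_g}Ay(g),Ay(g))\,dg$, where
$$Q_T=\int_{\ell(x)\le R}\Phi_T\Psi_{x,T}R_{x,T}\,dx.$$
The symbol of $Q_T$ is $b^2\int_{\ell(x)\le R}r_x^2\,dx$. It is at least $c_2b^2$, where $c_2>0$ is the minimum of $\int_{\ell(x)\le1}r_x^2\,dx$ and does not depend on $R$. By Remark 3.4 and Lemma 5.4,
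$$\mathrm{Re}\,(AD^2SAy,Ay)\ge\bigl(c_2/C_1-\varepsilon_R-o(1)\bigr)\|Ay\|^2.$$
Choose $R$ large, and then $h$ small. This proves the inequality.

Since $A$ is injective, so is $D^2SA$. The latter preserves the finite-dimensional $K$-isotypic components of $V$, so it is bijective, and hence so is $D$. Given $v$, solve $D^2SAy=Dv$ and cancel one factor $D$. The bound on $\|Ay\|$ follows from the Cauchy–Schwarz inequality. ∎

### 5.4. Proof of Theorem 1.2

Take $k$ large for both $B$ and its dual, and set

$$\|v\|_{\mathcal H}^2=\sum_{j=0}^dn_k(D_jv)^2. \tag{5.7}$$

This is a finite sum of squares of seminorms (1.1). It involves neither $M$ nor $h$.

*The topology.* Let $k'$ be another large multiple of $k_0$, and let $u\in U^{k'}$ and $w\in V^\vee$. Choose $M$ large with $2M\ge d+\operatorname{ord}u$, and then choose $h$ small. Write $v\in V$ as in (5.6). Since $uD\in U^{k+k'}$, Lemma 5.1 and Proposition 5.2 give

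$$q_{k',u,w}(v)\lesssim\|A_{k'}uDS_kA_ky\|\lesssim\|A_ky\|\lesssim\|A_kDv\|\lesssim\|v\|_{\mathcal H}. \tag{5.8}$$

Taking $k'=k$ shows that (5.7) is a norm which defines the topology of the seminorms (1.1). Interchanging $k$ and $k'$ shows that this topology is independent of $k$. Taking $k'=k$ and $u=D_j$ shows that, for every large $M$ and small $h$,

$$\|v\|_{\mathcal H}\asymp\|ADv\|\asymp n_k(Dv), \tag{5.9}$$

with constants depending on $h$. These estimates extend to $V^\infty$ by continuity.

*The group action.* A change of variables gives
$$q_{k,u,w}(\pi(x)v)\le\|x\|^k\,q_{k,\mathrm{Ad}(x^{-1})u,w}(v).$$
The elements $\mathrm{Ad}(x^{-1})u$ span a finite-dimensional subspace of $U^k$. So $\pi(x)$ is bounded for $\|\cdot\|_{\mathcal H}$, locally uniformly in $x$. The action is continuous on the dense subspace $V^\infty$, and hence on $\mathcal H(V)$. Since $V$ is dense and admissible, it is the whole space of $K$-finite vectors.

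*Duality.* Let $v\in V$ and $v'\in V^\vee$. By (5.6),
$$|\langle v,v'\rangle|=|\langle Ay,A'D^tv'\rangle|\lesssim\|ADv\|\,\|A'D^tv'\|\lesssim\|v\|_{\mathcal H}\|v'\|_{\mathcal H}.$$
The last step uses $D^t\in U^k$, together with Lemma 5.1 and (5.8) for $V^\vee$. So the pairing is bounded.

Conversely, let $F$ range over the $K$-finite unit vectors of $L^2(G;B^*)$. Then
$$n_k(D_jv)\lesssim\|AD_jv\|\lesssim\sup_F|\langle v,D_j^tS'F\rangle|.$$
The vectors $D_j^tS'F$ lie in $V^\vee$. By Proposition 5.2 for $V^\vee$,
$$\|D_j^tS'F\|_{\mathcal H}\lesssim\sum_i\|A'D_iD_j^tS'F\|\lesssim1.$$
Thus $\mathcal H(V)\to\mathcal H(V^\vee)^*$ is bounded below. By symmetry so is its transpose, and hence it is an isomorphism. This proves (2).

*Exactness.* For a morphism $\phi:V\to V'$ we have
$$q_{k,u,w}(\phi v)=q_{k,u,\phi^\vee w}(v),$$
and we may take the same $k$ for both modules. So $\phi$ extends to a bounded operator $\mathcal H(\phi)$. It intertwines the group actions, since $K$-finite vectors are analytic.

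If $\phi$ is injective, then $\phi^\vee$ is surjective, and the same identity shows that $\mathcal H(\phi)$ is a closed embedding. If $\phi$ is surjective, then $\mathcal H(\phi^\vee)$ is a closed embedding, so $\mathcal H(\phi)$ is surjective by (2). Factoring a general $\phi$ through its image shows that $\mathcal H(\phi)$ has closed range. Closed invariant subspaces are determined by their $K$-finite vectors, so $\mathcal H$ is exact. This proves (1).

*Unitarity.* The seminorms (1.1) are compatible with complex conjugation, so $\mathcal H(\overline V)=\overline{\mathcal H(V)}$. An invariant inner product identifies $\overline V$ with $V^\vee$. By (2), it is represented on $\mathcal H(V)$ by a bounded invertible operator, and this operator is positive. The unitary norm is therefore equivalent to $\|\cdot\|_{\mathcal H}$. This proves (3). ∎

### 5.5. Case of $\mathrm{SL}_2(\mathbb R)$

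Take $E$ to be the adjoint representation. Then $U^k$ is generated over the center of $U$ by the elements of order at most $k$. So (1.1) balances $k$ derivatives against the weight $\|\mathrm{Ad}(g)\|^{-k}$.

Let $V$ be the module of $K$-finite functions on $\mathbb P^1(\mathbb R)$. It is a nonsplit extension of a sum of two discrete series by the trivial representation, and the unitary norm on the quotient is the Dirichlet norm. Parts (1) and (3) of the theorem force $\mathcal H(V)$ to be the Sobolev space $H^{1/2}(\mathbb P^1(\mathbb R))$.

## 6. Growth

We keep the set-up of Section 5.1, with $B$ an arbitrary Hilbert globalization and with $k$ and $M$ fixed. By (5.9), the norms $\|v\|_h=\|ADv\|$ all define $\mathcal H(V)$. We estimate the action of a large ball in $G$ by letting $h$ depend on the ball. First we need the classical counterpart of Proposition 5.2.

**Lemma 6.1.** *There is $C_2$ such that $\int_G(b\,r_x)^2\,dx\le C_2$ on $\overline{\mathcal N}\times\Omega$.*

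*Proof.* Write
$$\alpha(x)=b\,r_x=f_k(\xi,T)\,\|xT\|^{-k}\langle x\xi\rangle^{-2M}.$$
By Fatou's lemma we may assume that $\xi\in\mathcal N$ and $T=T_g$. By invariance we may then assume $T=1$.

The function $\alpha$ is left $K$-invariant. So to estimate $\alpha(x)\alpha(x')$ we may suppose that $x'=e^Hx$ with $H\in\mathfrak a^+$. Take $z=e^Yx$ as in Lemma 4.1. Decomposing $x\xi$ into weight vectors shows that $|z\xi|^2\le|x\xi|^2+|x'\xi|^2$. Also
$$f_k(\xi,1)=\|z\|^kf_k(z\xi,T_z)\le C\|z\|^k\langle z\xi\rangle^d.$$
Since $M\ge d$, we obtain $\alpha(x)\alpha(x')\le Ce^{-ck\ell(x'x^{-1})}$, uniformly in $\xi$. In particular $\alpha$ is bounded. Choose $x'$ with $\alpha(x')\ge\frac12\sup\alpha$. Then $\alpha(x)^2\le2Ce^{-ck\ell(x'x^{-1})}$, and we integrate over $x$. ∎

*Proof of Theorem 1.3.* Put $C_E=4|\mu|/c$. Let $t\geq1$, $R=C_Et$ and $\ell(g_0)\le t$. Constants denoted by $C$ below are independent of $t$, $g_0$ and $h$.

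By (5.6), any $v\in V$ has the form $DSF$, with $F$ a $K$-finite function and $\|F\|\le c_1^{-1}\|v\|_h$. Set $u=(\mathrm{Ad}(g_0^{-1})D)\,D$. Then $\|\pi(g_0)v\|_h$ is the $L^2$-norm in $g$ of

$$\begin{aligned}(AD\pi(g_0)v)(gg_0^{-1})&=\frac{\|g\|^k}{\|gg_0^{-1}\|^k}\int_G\mathcal K_u(g,xg)F(xg)\,dx\\&=\int_G\Phi_{T'}\Psi_{x,T}\,\pi(x)^{-1}F(xg)\,dx,\end{aligned}\tag{6.2}$$

where $T=T_g$ and $T'=T_{gg_0^{-1}}$.

For the part with $\ell(x)>R$ we use the first expression. Proposition 5.2 applies with $C_u\le C\|g_0^{-1}\|^k$, and $\|g\|/\|gg_0^{-1}\|\le\|g_0\|$. Since $ck-\gamma'\ge ck/2+\varrho$, this part has $L^2$-norm at most
$$Ce^{2k|\mu|t-ckR/2}\|F\|=C\|F\|.$$

For the part with $\ell(x)\le R$ we use the second expression and let $h\to0$ with $t$ fixed. By Remark 3.4, interchanging $\Phi_{T'}$ and $\Psi_{x,T}$ changes this part by $o(1)\|F\|$ in $L^2$. Put $y_x=\Phi_{T'}\pi(x)^{-1}F(xg)$. With all integrals over $\ell(x)\le R$, the Cauchy–Schwarz inequality and Lemma 6.1 give
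$$\Bigl\|\int\Psi_{x,T}\,y_x\,dx\Bigr\|^2\le\Bigl\|\int\Psi_{x,T}\Psi_{x,T}^*\,dx\Bigr\|\int\|y_x\|^2dx\le(C_2+o(1))\int\|y_x\|^2dx.$$
Moreover
$$\|y_x\|\le C_Be^{\gamma'R}\,\|\pi(x)\Phi_{T'}\pi(x)^{-1}F(xg)\|.$$

Now integrate over $g$ and substitute $g'=xg$. With $T''=T_{g'g_0^{-1}}$ we have $T'=x^{-1}T''/\|x^{-1}T''\|$. So $\pi(x)\Phi_{T'}\pi(x)^{-1}$ has symbol $(b\,r_{x^{-1}})(\xi,T'')$. For fixed $g'$, a second application of Lemma 6.1 gives
$$\int\|\pi(x)\Phi_{T'}\pi(x)^{-1}F(g')\|^2\,dx\le(C_2+o(1))\|F(g')\|^2.$$
Hence this part of (6.2) has $L^2$-norm at most $(C_2C_Be^{\gamma'R}+o(1))\|F\|$.

We have found a constant $C$ such that, for every $t\geq1$, some $h$ satisfies
$$\|\pi(g_0)v\|_h\le Ce^{C_E\gamma't}\|v\|_h\qquad(\ell(g_0)\le t,\ v\in V).$$
The growth rate is an infimum over $t$, and it can be computed in any of the norms $\|\cdot\|_h$. Therefore $\gamma(\mathcal H(V))\le C_E\gamma'+t^{-1}\log C$. Let $t\to\infty$, and then let $\gamma'\to\gamma(B)$. ∎

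**Remark 6.3.** We do not prove that $\mathcal H(V)$ is uniformly bounded whenever some Hilbert globalization of $V$ is. Nor do we claim that $\mathcal H(V)$ is independent of $E$ for nonunitarizable $V$.

## 7. Application: unitary representations

For unitary $B$ we may take $C_B=1$ and $\gamma'=1$ in Section 5.1. So one value of $k$, and one list $D_0,\dots,D_d$, serve for all unitarizable modules. We fix them. Theorem 1.2(3) and formula (5.7) give the following.

**Theorem 7.1.** *Let $\pi$ be an irreducible unitary representation of $G$, and let $w\ne0$ be a $K$-finite vector. Then (1.4) holds for all smooth vectors $v$, with constants depending only on $\pi$ and $w$.*

By the Casselman–Wallach theorem, smooth vectors are obtained from $K$-finite ones by integration against rapidly decreasing functions. The dual form of Theorem 7.1 says exactly how much smoothness corresponds to the weight $\|g\|^k$. For an arbitrary vector $v$ and $u\in U$, we regard $uv$ as a distribution vector.

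**Theorem 7.2.** *Let $(\pi,B)$ be an irreducible unitary representation, and let $v_0\ne0$ be $K$-finite. A vector $v\in B$ satisfies $U^kv\subset B$ if and only if*
$$v=\int_G\varphi(g)\,\pi(g)^{-1}v_0\,dg\quad\text{for some }\varphi\text{ with }\int_G|\varphi(g)|^2\|g\|^{2k}\,dg<\infty.$$

*Proof.* Let $V$ be the Harish-Chandra module of $B$, and define $n_k$ on $V^\vee$ using the generator $v_0$ of $V$. By the Riesz representation theorem, $v$ has the stated form if and only if $|\langle v,v'\rangle|\lesssim n_k(v')$ for $v'\in V^\vee$.

If this holds and $u\in U^k$, then $|\langle uv,v'\rangle|\lesssim n_k(u^tv')\lesssim\|v'\|_{\mathcal H}$. So $uv\in\mathcal H(V)=B$.

Conversely, suppose that $D^tv\in B$. By (5.9) for $V^\vee$ we have $|\langle v,Dv'\rangle|\lesssim n_k(Dv')$. Since $D$ is bijective on $V^\vee$, this is the required bound. ∎

**Theorem 7.3.** *Let $V$ be a Harish-Chandra module of length $N$ whose composition factors are unitarizable, with unitary completions $B_1,\dots,B_N$. Then $V$ has a globalization on $B_1\oplus\dots\oplus B_N$ by bounded block triangular operators, with the given unitary representations on the diagonal. It satisfies*
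$$\|\pi(g)\|\le C(1+\ell(g))^{N-1}.$$

*Proof.* By Theorem 1.2, a composition series of $V$ gives a filtration of $\mathcal H(V)$ by closed invariant subspaces whose successive quotients are isomorphic to the $B_i$. Taking orthogonal complements gives the triangular form.

Write $g$ as a product of at most $1+\ell(g)$ elements with $\ell\le1$. Each factor acts as a unitary diagonal operator plus a strictly triangular operator of bounded norm. When the product is expanded, every term containing $N$ or more strictly triangular factors vanishes. There remain $O((1+\ell(g))^{N-1})$ terms, each of bounded norm. ∎

In particular, every class in $\mathrm{Ext}^1_{\mathfrak g,K}(V_2,V_1)$ between irreducible unitarizable modules is represented by a strongly continuous cocycle of bounded operators between their unitary Hilbert spaces.
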